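\documentclass[11pt]{article}
\usepackage{latexsym}

\newcommand{\eproof}{\mbox{\ }\hfill $\Box$ \par \vskip 10pt}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{corol}[Theorem]{Corollary}

\begin{document}

\title{A variational proof of the high frequency resolvent estimates for large long-range magnetic potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}



\maketitle

\noindent
{\bf Abstract.} We give a short proof of the high frequency bounds of Cardoso, Cuevas and Vodev for the resolvent of
$G=(i\nabla+b(x))^2+V(x)$ and for its square. The main inequality comes from comparing the minimizer of a convex functional
with a copy of itself pushed outward along the rays. The proof works in every dimension and needs no continuity of the short-range
potentials.

\section{Introduction and statement of results}

Let $b:{\bf R}^n\to{\bf R}^n$ and $V:{\bf R}^n\to{\bf R}$, $n\ge1$, be bounded measurable functions, and let
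$$G=(i\nabla+b(x))^2+V(x)$$
be the self-adjoint operator on $L^2({\bf R}^n)$ with form domain $H^1({\bf R}^n)$. We split the potentials into real
long-range and short-range parts, $b=b^L+b^S$ and $V=V^L+V^S$. The only regularity required is that $b^L$ and $V^L$ be $C^1$ functions of
$r=|x|>0$ on each ray from the origin. For some $C,\delta>0$ we assume
$$|V^L|\le C,\qquad r\partial_rV^L\le C\langle x\rangle^{-\delta},\eqno{(1.1)}$$
$$|b^L|+|r\partial_rb^L|\le C\langle x\rangle^{-\delta},\eqno{(1.2)}$$
$$|b^S|+|V^S|\le C\langle x\rangle^{-1-\delta},\eqno{(1.3)}$$
where $\langle x\rangle=(1+|x|^2)^{1/2}$. This note contains an elementary proof of the next statement.

\begin{Theorem} Assume (1.1)--(1.3) and let $\delta'>0$. There are $C,\lambda_0>0$ such that
$$\left\|\langle x\rangle^{-\frac{1+\delta'}{2}}\partial_x^{\alpha_1}(G-\lambda^2\pm i\varepsilon)^{-1}\partial_x^{\alpha_2}
\langle x\rangle^{-\frac{1+\delta'}{2}}\right\|_{L^2\to L^2}\le C\lambda^{|\alpha_1|+|\alpha_2|-1}\eqno{(1.4)}$$
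whenever $\lambda\ge\lambda_0$, $0<\varepsilon\le1$ and $|\alpha_1|,|\alpha_2|\le1$. If also
$$|\partial_r(rb^L)|+|r^{-1}\partial_r(r^2V^L)|\le C\langle x\rangle^{-1-\delta},\eqno{(1.5)}$$
$$|b^S|+|V^S|\le C\langle x\rangle^{-2-\delta},\eqno{(1.6)}$$
then, in the same range of parameters,
$$\left\|\langle x\rangle^{-\frac{3+\delta'}{2}}\partial_x^{\alpha_1}(G-\lambda^2\pm i\varepsilon)^{-2}\partial_x^{\alpha_2}
\langle x\rangle^{-\frac{3+\delta'}{2}}\right\|_{L^2\to L^2}\le C\lambda^{|\alpha_1|+|\alpha_2|-2}.\eqno{(1.7)}$$
\end{Theorem}

The main theorem of Cardoso, Cuevas and Vodev \cite[Theorem 1.1]{CCV1} is phrased in terms of
$\psi_\delta=r^{-1+\delta}\langle r\rangle^{-2\delta}$ and $\eta_\delta=r^\delta\langle r\rangle^{-1-2\delta}$. It is the special case
below, with two further hypotheses that we do not need: $n\ge3$, and uniform continuity of $b^S/\eta_\delta$ in $r$.

\begin{corol} The bound (1.4) holds if
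$$|V^L|\le C,\quad \partial_rV^L\le C\psi_\delta,\quad |V^S|\le C\langle r\rangle^{-1-\delta},$$
$$r^{-1}|b^L|+|\partial_rb^L|\le C\psi_\delta,\quad |b^S|\le C\eta_\delta.\eqno{(1.8)}$$
The bound (1.7) holds if, besides (1.8), $b^S\equiv0$ and
$$|\partial_r(r^2V^L)|\le Cr\psi_\delta,\quad |V^S|\le C\langle r\rangle^{-2-\delta},\quad
|b|+r|\partial_rb|\le C\psi_\delta.\eqno{(1.9)}$$
\end{corol}

For large magnetic potentials, (1.4) goes back to Robert \cite{R} in the smooth long-range case and to Erdo\u{g}an, Goldberg and Schlag
\cite{EGS} in the continuous short-range case. The proof in \cite{CCV1} differentiates an energy on spheres and treats $b^S$ by
mollification and perturbation. In \cite{CCV2} the continuity of $b^S$ was traded for a condition on the divergence, and Vodev \cite{V} removed
both, obtaining (1.4) under (1.1)--(1.3) for $n\ge3$. His proof is the shortest earlier one that we know. It conjugates the long-range
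operator by an exponential weight, proves a Carleman estimate for it by the spherical energy method, transfers that estimate to
$H^{-1}$, and then adds the short-range terms. Mero\~no, Potenciano-Machado and Salo \cite{MPS} reach $n\ge2$ by the same scheme, with a
commutator computation in place of the spherical energy. They assume bounds on the full gradients of $b^L$ and $V^L$ in order to
pass from test functions to solutions. Neither \cite{V} nor \cite{MPS} treats (1.7). For potentials without a long-range part,
\cite{LSV1} extends (1.4) to all frequencies away from zero, and \cite{LSV2} bounds all derivatives of the resolvent when the potentials
decay rapidly.

Our simplification rests on one observation. Smoothing the solution with a resolvent of the long-range operator at a {\it negative}
energy produces the minimizer of a convex functional. Pushing the minimizer outward cannot lower the functional, and after a change of
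variables this fact is the Morawetz inequality that we need (Lemma 2.2). The potentials are only compared at two points of the same ray,
and the solution is only differentiated once. Thus there is no spherical energy, no second order commutator, no conjugated operator, and no
approximation of the potentials or of the solution. The bound (1.4) follows for all $\alpha_1,\alpha_2$ at once. The same smoothing removes
both the derivatives and the short-range terms from (1.7), leaving a scaling argument.

Several ingredients are borrowed. Absorbing $b^S$ by a bounded exponential weight with a large parameter, and smoothing by an elliptic
resolvent of the long-range operator, are ideas used in \cite{V} and \cite{MPS}. Radial multipliers go back to Morawetz \cite{M}.
Multipliers with an exponential factor like ours appear in \cite{MPS} and in Larsen's paper \cite{L}, which also points to earlier work
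of Vakulenko and Yafaev. Variation of the independent variable is a classical device of the calculus of variations, and a magnetic
virial theorem is derived from quadratic forms and finite dilations in \cite{AHK}. The scaling identity (2.16) below is a weak form of
the commutator identity used for (1.7) in \cite{CCV1}. No result of these papers is assumed in what follows.

\section{Resolvent estimates}

Lowering $\delta$ weakens the hypotheses of Theorem 1.1 and lowering $\delta'$ strengthens its conclusions, so we take
$\delta=\delta'\le1$. Put
$$h=\lambda^{-1},\quad z=1\mp i\varepsilon h^2,\quad m=\langle x\rangle^{-\frac{1+\delta}{2}},\quad
\kappa=\langle x\rangle^{-\frac{3+\delta}{2}}.$$
Throughout, $h$ is small and all constants are independent of $h$ and $\varepsilon$. Write $h^2G=P+hS$, where
$$D=ih\nabla+hb^L,\quad P=D^2+h^2V^L,\quad S=b^S\cdot D+D\cdot b^S+h|b^S|^2+hV^S.$$
The operators $P$ and $S$ are symmetric from $H^1$ to $H^{-1}$, and the resolvents
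$$R(z)=(P+hS-z)^{-1},\quad R_L(z)=(P-z)^{-1},\quad E=(P+1)^{-1}$$
map $H^{-1}$ to $H^1$. We write $\|\cdot\|$ for the $L^2$ norm, and $\langle\cdot,\cdot\rangle$ for the $L^2$ product and the duality
that extends it. For a bounded weight $w>0$, define a norm and its dual by
$$\|y\|_w^2=\|wy\|^2+\|wh\nabla y\|^2,\qquad \|f\|_w^*=\sup\left\{|\langle f,y\rangle|:\ y\in H^1,\ \|y\|_w\le1\right\}.$$
In particular, $\|\cdot\|_1$ is the semi-classical $H^1$ norm. We have $\|(h\partial_x)^\alpha(wy)\|_w^*\le\|y\|$ for $|\alpha|\le1$, and
$(G-\lambda^2\pm i\varepsilon)^{-1}=h^2R(z)$. Hence (1.4) and (1.7) follow, respectively, from
$$\|R(z)f\|_m\le Ch^{-1}\|f\|_m^*,\eqno{(2.1)}$$
$$|\langle R(z)^2f_1,f_2\rangle|\le Ch^{-2}\|f_1\|_\kappa^*\|f_2\|_\kappa^*.\eqno{(2.2)}$$
The short-range terms enter only through a consequence of the Cauchy--Schwarz inequality:
$$\|Su\|_{w_2}^*\le C\|u\|_{w_1}\quad\mbox{if}\quad |b^S|+|V^S|\le C_0w_1w_2,\eqno{(2.3)}$$
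where $C$ depends on the weights only through $C_0$.

Both (2.1) and (2.2) use the same splitting of $u=R(z)f$. Set
$$v=Eu,\qquad g=E(f-hSu).$$
Applying $E$ to the equation $(P+1)u=(z+1)u+f-hSu$, and then using $Pv=u-v$, we find
$$u=(z+1)v+g,\qquad Pv=zv+g.\eqno{(2.4)}$$

\begin{lemma} Let $w>0$ be smooth, with $w$ and $w^{-1}\nabla w$ bounded. Then
$$\langle Py,w^2y\rangle=\|wh\nabla y\|^2+O_w(h)\|y\|_w^2,\quad y\in H^1.\eqno{(2.5)}$$
For $h$ small, depending on $w$, and for all $y\in L^2$, $f\in H^{-1}$,
$$\|Ey\|_w\le2\|wy\|,\qquad \|w^{-1}Ef\|\le2\|f\|_w^*,\qquad \|Ef\|_1\le2\|f\|_1^*.\eqno{(2.6)}$$
\end{lemma}

{\it Proof.} The left side of (2.5) equals $\langle Dy,w^2Dy+2ihw(\nabla w)y\rangle+h^2\langle V^Ly,w^2y\rangle$. Since
$Dy=ih\nabla y+O(h)y$, this gives (2.5). For small $h$ it follows that
$$\|y\|_w^2\le2\,{\rm Re}\,\langle(P+1)y,w^2y\rangle,\quad y\in H^1.$$
Applied to $Ey$, this is the first bound in (2.6). Applied to $Ef$ with $w=1$, it is the third. The second is dual to the first:
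$|\langle Ef,y\rangle|=|\langle f,Ey\rangle|\le2\|f\|_w^*\|wy\|$.
\eproof

The next lemma is the main step. In it, $\phi'$ denotes the Jacobian matrix of $\phi$, which is symmetric because $\phi$ is radial.

\begin{lemma} Let $\phi(x)=a(|x|)x$ be a smooth vector field with $0\le a\le C\langle x\rangle^{-1}$ and
$\partial_x^\alpha\phi=O(\langle x\rangle^{-|\alpha|})$ for all $\alpha$, and let $A=\phi\cdot\nabla+\frac12{\rm div}\,\phi$.
If $u\in L^2$ and $v=Eu$, then
$$\langle\phi'h\nabla v,h\nabla v\rangle\le{\rm Re}\,\langle u,Av\rangle+C_\phi h\|v\|_m^2.\eqno{(2.7)}$$
\end{lemma}

{\it Proof.} The form $q(y)=\|Dy\|^2+\langle(1+h^2V^L)y,y\rangle$ of $P+1$ is non-negative and $(P+1)v=u$. Therefore $v$ minimizes
$q(y)-2\,{\rm Re}\,\langle u,y\rangle$ over $H^1$, that is,
$$2\,{\rm Re}\,\langle u,y-v\rangle\le q(y)-q(v),\quad y\in H^1.\eqno{(2.8)}$$
(The two sides differ by $q(y-v)$.) Let $\Phi_t$ be the flow of $\phi$ and $J_t=\det\Phi_t'$. For small $t>0$ we take
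$y=v_t\in H^1$, where
$$v_t\circ\Phi_t=J_t^{-1/2}v.$$
The maps $v\mapsto v_t$ form the unitary group $e^{-tA}$, and $H^1$ lies in the domain of its generator. So $v_t=v-tAv+o(t)$ in $L^2$,
and the left side of (2.8) is $-2t\,{\rm Re}\,\langle u,Av\rangle+o(t)$.

For the right side, a change of variables gives
$$q(v_t)=\left\|J_t^{1/2}(Dv_t)\circ\Phi_t\right\|^2+\left\langle(1+h^2V^L\circ\Phi_t)v,v\right\rangle.$$
The flow moves each point outward along its ray, $\phi\cdot\nabla=ar\partial_r$, and $m$ decreases with $r$. Integrating (1.1) and
(1.2) along the flow, we get
$$V^L\circ\Phi_t-V^L\le C_\phi tm^2,\qquad |b^L\circ\Phi_t-b^L|\le C_\phi tm^2.$$
Uniformly in $x$, we have $\Phi_t'=I+t\phi'+O(t^2)$ and $\nabla\log J_t=t\nabla{\rm div}\,\phi+O(t^2)$. Also
$|\nabla{\rm div}\,\phi|\le C_\phi m^2$, because $\delta\le1$. The chain rule therefore yields
$$J_t^{1/2}(Dv_t)\circ\Phi_t=ih\left((\Phi_t')^{T}\right)^{-1}\left(\nabla v-\frac{v}{2}\nabla\log J_t\right)+h(b^L\circ\Phi_t)v$$
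$$=Dv-it\phi'h\nabla v+O_\phi(th)m^2v+O_\phi(t^2)(|v|+|h\nabla v|).$$
We square this, using $Dv=ih\nabla v+hb^Lv$ and $|b^L|\,|\phi'|\le C_\phi m^2$, and obtain
$$q(v_t)-q(v)\le-2t\langle\phi'h\nabla v,h\nabla v\rangle+C_\phi th\|v\|_m^2+C_\phi t^2\|v\|_1^2.$$
Insert this in (2.8), divide by $2t$ and let $t\to0^+$.
\eproof

{\it Proof of (2.1).} Let $\tau\ge1$ be a parameter, to be fixed independently of $h$. Constants $C_\tau$ may depend on it, while
constants $C$ do not. Set
$$\mu=\exp\left(-\frac{\tau+1}{2\delta}\langle x\rangle^{-\delta}\right),\quad \rho=m\mu,\quad\sigma=\frac{m}{\mu},\quad
\omega=\frac{x}{\langle x\rangle},\quad\phi=\mu^2\omega.$$
Then $C_\tau^{-1}\le\mu\le1$. Lemma 2.1 applies to $\rho$ and $\sigma$, and Lemma 2.2 applies to $\phi$. Since
$\langle x\rangle^{-1}\ge m^2$ and $I-\omega\otimes\omega\ge0$,
$$\phi'=\mu^2\langle x\rangle^{-1}(I-\omega\otimes\omega)+(\tau+1)\rho^2\,\omega\otimes\omega\ge\rho^2(I+\tau\,\omega\otimes\omega).
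\eqno{(2.9)}$$

Suppose $\|f\|_m^*\le h$, let $u,v,g$ be as in (2.4), and put $N=\|u\|_\rho$, which is finite as $u\in H^1$. It is enough to bound $N$
by a constant, so we may assume $N\ge1$. Because $\sigma\ge m$ and $\rho\sigma=m^2$, (1.3) and (2.3) give
$\|f-hSu\|_\sigma^*\le ChN$, with $C$ independent of $\tau$. Hence, by (2.6) and $\sigma\le C_\tau$,
$$\|\sigma^{-1}g\|\le ChN,\qquad\|g\|_1\le C_\tau hN,\qquad\|v\|_\rho\le2N.\eqno{(2.10)}$$
Write $M=\|\rho\,\omega\cdot h\nabla v\|$. By (2.7), (2.9) and (2.4),
$$\|\rho h\nabla v\|^2+\tau M^2\le{\rm Re}\,\langle g,Av\rangle+{\rm Re}\left((z+1)\langle v,Av\rangle\right)+C_\tau hN^2.\eqno{(2.11)}$$
Since $\sigma\phi=\rho\omega$, we have $\|\sigma hAv\|\le M+C_\tau hN$. So the first term on the right of (2.11) is at most
$$CN(M+C_\tau hN)\le\tau M^2+(C\tau^{-1}+C_\tau h)N^2.$$
In the second term, $\langle v,Av\rangle$ is purely imaginary, and $|\langle v,Av\rangle|\le C_\tau h^{-1}\|v\|_1^2\le
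C_\tau h^{-1}\|u\|^2$ by (2.6). As $P+hS$ is symmetric, this term is at most
$$C_\tau h^{-1}|{\rm Im}\,z|\,\|u\|^2=C_\tau h^{-1}|{\rm Im}\,\langle f,u\rangle|\le C_\tau\|u\|_m\le C_\tau N.$$
Thus (2.11) becomes
$$\|\rho h\nabla v\|^2\le(C\tau^{-1}+C_\tau h)N^2+C_\tau N.\eqno{(2.12)}$$
It remains to recover $N$ from the left side. Since ${\rm Re}\,z=1$ and $\rho\le1$, (2.4), (2.5) and (2.10) give
$$\|\rho v\|^2={\rm Re}\,\langle Pv-g,\rho^2v\rangle\le\|\rho h\nabla v\|^2+C_\tau hN^2,\qquad
N\le3\|v\|_\rho+C_\tau hN.\eqno{(2.13)}$$
Together, (2.12) and (2.13) show that
$$N^2\le(C\tau^{-1}+C_\tau h)N^2+C_\tau N.\eqno{(2.14)}$$
Fix $\tau\ge4C$, and then take $h\le(4C_\tau)^{-1}$. We get $N\le2C_\tau$, which proves (2.1).
\eproof

{\it Proof of (2.2).} We first show that
$$|\langle R_L(z)^kg_1,g_2\rangle|\le Ch^{-2}\|\kappa^{-1}g_1\|\,\|\kappa^{-1}g_2\|,\quad k=0,1,2.\eqno{(2.15)}$$
It suffices to treat $g_j\in C_0^\infty$ with $\|\kappa^{-1}g_j\|\le1$. Put $u_1=R_L(z)g_1$ and $u_2=R_L(\bar z)g_2$. By (2.1) with
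$S=0$ we have $\|u_j\|_m\le Ch^{-1}$. This settles $k=1$, and $k=0$ is trivial. For $k=2$ we must bound $\langle u_1,u_2\rangle$.

Let $U_ty(x)=t^{n/2}y(tx)$, and let $P_t$ be the operator $P$ with potentials $tb^L(tx)$ and $t^2V^L(tx)$. By scaling,
$(P_t-t^2z)U_tu_1=t^2U_tg_1$. Pairing this with $u_2$ and using $(P-\bar z)u_2=g_2$, we get
$$(t^2-1)z\langle U_tu_1,u_2\rangle=\langle(P_t-P)U_tu_1,u_2\rangle+\langle U_tu_1,g_2\rangle-t^2\langle U_tg_1,u_2\rangle.$$
Divide by $t-1$ and let $t\to1$. Then $U_tu_1\to u_1$ in $H^1$. The difference quotients of the potentials are uniformly bounded by
(1.5), and converge for $x\ne0$ to $\widetilde b=\partial_r(rb^L)$ and $\widetilde V=r^{-1}\partial_r(r^2V^L)$. The last two terms
cancel at $t=1$, and they are differentiable in $t$ because $g_j\in C_0^\infty$. The result is
$$2z\langle u_1,u_2\rangle=h\left\langle(\widetilde b\cdot D+D\cdot\widetilde b+h\widetilde V)u_1,u_2\right\rangle
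+\langle Bu_1,g_2\rangle+\langle g_1,(B-2)u_2\rangle,\eqno{(2.16)}$$
where $B=x\cdot\nabla+n/2$. By (1.5), the first term on the right is $O(h)\|u_1\|_m\|u_2\|_m=O(h^{-1})$. The other two are $O(h^{-2})$,
since $\kappa\langle x\rangle=m$ implies $\|\kappa Bu_j\|+\|\kappa u_j\|\le Ch^{-1}\|u_j\|_m$. This proves (2.15).

Now let $\|f_j\|_\kappa^*\le1$, so that $\|f_j\|_m^*\le1$ as well. With $z_1=z$ and $z_2=\bar z$, put
$g_j=E(f_j-hSR(z_j)f_j)$. Condition (1.6) says that $|b^S|+|V^S|\le Cm\kappa$. Hence (2.6), (2.3) and (2.1) give
$$\|\kappa^{-1}g_j\|\le2+Ch\|R(z_j)f_j\|_m\le C.$$
By (2.4), $R(z_j)f_j=(1+(z_j+1)R_L(z_j))g_j$. Therefore
$$\langle R(z)^2f_1,f_2\rangle=\langle R(z)f_1,R(\bar z)f_2\rangle=\left\langle(1+(z+1)R_L(z))^2g_1,g_2\right\rangle,$$
which is $O(h^{-2})$ by (2.15). This proves (2.2) and completes the proof of Theorem 1.1.
\eproof

{\it Proof of Corollary 1.2.} We have $r\psi_\delta\le\langle r\rangle^{-\delta}$ and $\eta_\delta\le\langle r\rangle^{-1-\delta}$, so
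(1.8) implies (1.1)--(1.3). Assume (1.9) as well. Then (1.6) holds, and
$$|\partial_r(rb^L)|\le C\min(1,r)\psi_\delta\le C\langle r\rangle^{-1-\delta}.$$
The bound on $V^L$ in (1.5) holds for $r\ge1$. Choose a smooth $\chi(r)$ with values in $[0,1]$, equal to $0$ for $r\le1$ and to $1$ for
$r\ge2$, and replace $V^L$, $V^S$ by $\chi V^L$, $V^S+(1-\chi)V^L$. This leaves $G$ unchanged. As $V^L$ is bounded, it preserves (1.1),
(1.3) and (1.6), and (1.5) now holds for all $r>0$. Theorem 1.1 applies.
\eproof

\end{document}
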